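\documentclass[12pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bbm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rems}[equation]{Remarks}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\IG}{\mathcal{IG}}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\cfu}{\mathsf{cf}^{\mathrm{uni}}_{\mathrm{supp}}}
\newcommand{\pUS}{\mathbf{p}_{\{1\}}}
\newcommand{\pUC}{\mathbf{p}_{\one}}
\newcommand{\av}{\mathbf{a}}
\newcommand{\ind}{\operatorname{Ind}}
\newcommand{\asc}{\operatorname{asc}}
\newcommand{\inv}{\operatorname{inv}}
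\newcommand{\area}{\operatorname{Area}}
\newcommand{\diag}{\operatorname{Diag}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title{A short proof of the unipotent realization of the chromatic quasisymmetric function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of Gagnon's theorem that the chromatic quasisymmetric function of an indifference graph corresponds, up to a scalar, to a permutation character of $\GL_{n}(\FF_{q})$.
Each monomial coefficient is obtained by averaging the character over the unitriangular matrices in which prescribed superdiagonal entries are nonzero.
The Bruhat decomposition splits this average into one term for each proper coloring, so neither Hopf algebras nor the modular law are needed.
A second average proves Gagnon's companion theorem on vertical strip LLT polynomials.
\end{abstract}

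\section{Introduction}

Colorings of graphs and Jordan forms of triangular matrices have no obvious reason to be counted by the same function.
The former are recorded by Stanley's chromatic symmetric function~\cite{Sta} and by its refinement $X_{\gamma}(\xx; t)$, the chromatic quasisymmetric function of Shareshian and Wachs~\cite{ShWa}.
The latter belong to the theory of the Hall algebra, which uses Hall--Littlewood polynomials to identify symmetric functions with the class functions of $\GL_{n} = \GL_{n}(\FF_{q})$ supported on unipotent elements~\cite{Mac, Zel}.
Gagnon~\cite[Theorem~3.1]{Gag} joined the two subjects.
Every indifference graph $\gamma$ determines a group $\UT_{\gamma}$ of unitriangular matrices, and he showed that this identification matches
\[
\ind^{\GL_{n}}_{\UT_{\gamma}}(\one) \quad\longleftrightarrow\quad (q-1)^{n} X_{\gamma}(\xx; q).
\]

The original proof is Hopf algebraic.
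It draws on a Hopf algebra of unitriangular class functions and its compatibility with induction~\cite{GagHopf}, on Guay-Paquet's construction of $X_{\gamma}(\xx; t)$~\cite{GP}, and on the universal property of quasisymmetric functions~\cite{ABS}.
A geometric route through~\cite{JiPrecup, PrecupSommers}, suggested by Precup, is also mentioned in~\cite[Section~4]{Gag}.
The most elementary proof that I know of is due to Bardestani, Mallahi-Karai, Ram, and Salmasian~\cite[Theorem~1.5]{BMRS}, who state the result as a count of matrices by Jordan type.
They reduce to disjoint unions of complete graphs by way of the modular law.
This reduction rests on three separate facts: the matrix counts obey the law, $X_{\gamma}(\xx; t)$ obeys it, and, by a theorem of Abreu and Nigro~\cite{AN}, any function obeying it is determined by its values on those graphs.

This paper replaces all three facts with one calculation.
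Proposition~\ref{prop:average} averages the induced character over the unitriangular matrices with certain superdiagonal entries nonzero.
The result is a sum over the symmetric group whose nonzero terms are $(q-1)^{n} q^{\asc_{\gamma}(\kappa)}$, one for each proper coloring $\kappa$ with a given monomial.
Thus a single linear map sends every one of the induced characters to the predicted function.
Proposition~\ref{prop:identify} then recognizes this map by evaluating it on a basis.
Beyond the basics of characters and symmetric functions, the argument needs only the Bruhat decomposition and the Pieri rule for Hall--Littlewood polynomials.

Gagnon also proved that the unipotent constituents of a larger family of induced characters are given by vertical strip LLT polynomials~\cite[Theorem~5.1]{Gag}, using the same Hopf algebras together with LLT identities from~\cite{AS, CM}.
This is Theorem~\ref{thm:LLT} below.
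It follows from averaging over the stabilizers of coordinate flags, and the proof uses nothing about LLT polynomials except their definition.

Several ingredients come from earlier work.
The averaging map is an explicit form of Zelevinsky's description of the Hall algebra isomorphism by regular unipotent elements~\cite[10.8]{Zel}, which is also the starting point of~\cite{Gag}; see Remarks~\ref{rems:end}.
Testing an identity on unions of complete graphs is the strategy of~\cite{AN, ANR, BMRS}.
The passage from colorings to permutations is the one behind~\cite[Theorem~3.1]{ShWa}.
Working one Bruhat cell at a time parallels Tymoczko's pavings of Hessenberg varieties~\cite{Tym}, which Brosnan and Chow~\cite{BC} matched with the monomial coefficients of $\omega X_{\gamma}(\xx; t)$.
The contribution here is the direct evaluation of the averages, and the observation that it makes the rest of the machinery unnecessary.

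Section~\ref{sec:prelims} fixes notation and states the textbook results used for the main theorem, which is proved in Section~\ref{sec:CQS}.
Section~\ref{sec:LLT} treats LLT polynomials and can be read without Section~\ref{sec:CQS}.

\section{Preliminaries}
\label{sec:prelims}

This section recalls the objects in the main theorem, mostly in the notation of~\cite{Gag}.
Throughout, $q$ is an arbitrary prime power, $[n] = \{1, \ldots, n\}$, and $v_{1}, \ldots, v_{n}$ is the standard basis of $\FF_{q}^{n}$.

\subsection{The general linear group}

Let $B_{n} \subseteq \GL_{n}$ be the group of invertible upper triangular matrices, and let $\UT_{n} \subseteq B_{n}$ consist of those with every diagonal entry equal to $1$.
View $w \in \mathfrak{S}_{n}$ as the matrix sending $v_{i}$ to $v_{w(i)}$, and let $\inv(w)$ be the number of pairs $i < j$ with $w(i) > w(j)$.
The \emph{Bruhat decomposition}~\cite[Section~2.5]{Car} states that
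\begin{equation}
\label{eq:bruhat}
\GL_{n} = \bigsqcup_{w \in \mathfrak{S}_{n}} B_{n} w B_{n}
\qquad\text{with}\qquad
|B_{n} w B_{n}| = q^{\inv(w)} |B_{n}|.
\end{equation}
In particular, $|\GL_{n}| = (q-1)^{n} q^{\binom{n}{2}} [n]_{q}!$, where $[n]_{q}! = \sum_{w \in \mathfrak{S}_{n}} q^{\inv(w)}$.

For a subgroup $H \subseteq \GL_{n}$, inducing the trivial character $\one$ gives
\begin{equation}
\label{eq:induced}
\ind_{H}^{\GL_{n}}(\one)(u) = \frac{1}{|H|} \big| \{ g \in \GL_{n} \mid g u g^{-1} \in H \} \big|.
\end{equation}

\subsection{Indifference graphs and their colorings}

An \emph{indifference graph} is a simple graph $\gamma$ on $[n]$ whose edge set $E(\gamma)$ has the following property: if $\{i, l\} \in E(\gamma)$ and $i \le j < k \le l$, then $\{j, k\} \in E(\gamma)$.
Let $\IG_{n}$ be the set of these graphs.
Given $\gamma \in \IG_{n}$, write
\[
j \prec k \qquad\text{if}\qquad \text{$j < k$ and $\{j, k\} \notin E(\gamma)$}.
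\]
The defining property says that $i \le j \prec k \le l$ implies $i \prec l$.
Hence $\prec$ is transitive, and the matrices supported on $\{(j, k) \mid j \prec k\}$ form a nilpotent two-sided ideal in the algebra of upper triangular matrices.
It follows that
\[
\UT_{\gamma} = \{ u \in \UT_{n} \mid \text{$u_{j, k} = 0$ for all $\{j, k\} \in E(\gamma)$} \}
\]
is a normal subgroup of $B_{n}$.
Its index in $B_{n}$ is $(q-1)^{n} q^{|E(\gamma)|}$.

A \emph{coloring} is a function $\kappa \colon [n] \to \ZZ_{>0}$, and its monomial is $x_{\kappa} = x_{\kappa(1)} \cdots x_{\kappa(n)}$.
It is \emph{proper} for $\gamma$ if adjacent vertices receive different colors.
Let $\asc_{\gamma}(\kappa)$ count the edges $\{j, k\}$ of $\gamma$ with $j < k$ and $\kappa(j) < \kappa(k)$.
The \emph{chromatic quasisymmetric function} is
\[
X_{\gamma}(\xx; t) = \sum_{\text{$\kappa$ proper}} t^{\asc_{\gamma}(\kappa)} x_{\kappa}.
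\]

\subsection{Symmetric functions and unipotent classes}

Let $\PPP_{n}$ be the set of partitions of $n$, and let $\Sym_{n} \subseteq \CC[[\xx]]$ be the space of homogeneous symmetric functions of degree $n$ in $\xx = (x_{1}, x_{2}, \ldots)$.
The products $e_{\mu} = e_{\mu_{1}} e_{\mu_{2}} \cdots$ of elementary symmetric functions, for $\mu \in \PPP_{n}$, are a basis of $\Sym_{n}$.
For $\lambda \in \PPP_{n}$, let $J_{\lambda}$ be the unipotent Jordan matrix with block sizes $\lambda$, and set
\[
\widetilde{P}_{\lambda} = q^{-\sum_{i} (i-1)\lambda_{i}} P_{\lambda}(\xx; q^{-1}),
\]
where $P_{\lambda}(\xx; t)$ is the Hall--Littlewood polynomial.
Only the following two properties will be used.

\begin{prop}[{\cite[III (2.7), (2.8), (3.4)]{Mac}}]
\label{prop:HL}
Let $0 \le r \le n$.
\begin{enumerate}[label=(\roman*)]
\item The set $\{\widetilde{P}_{\lambda} \mid \lambda \in \PPP_{n}\}$ is a basis of $\Sym_{n}$.
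\item For $\nu \in \PPP_{n-r}$,
\[
q^{-\binom{r}{2}} e_{r} \widetilde{P}_{\nu} = \sum_{\lambda \in \PPP_{n}} g^{\lambda}_{\nu, r} \widetilde{P}_{\lambda},
\]
where $g^{\lambda}_{\nu, r}$ is the number of $r$-dimensional subspaces $W \subseteq \ker(J_{\lambda} - 1)$ such that $J_{\lambda}$ acts on $\FF_{q}^{n}/W$ with Jordan type $\nu$.
\end{enumerate}
\end{prop}

Let $\cfu(\GL_{n})$ be the space of complex class functions on $\GL_{n}$ that vanish off the unipotent elements.
The matrices $J_{\lambda}$ represent the unipotent conjugacy classes, so by (i) the map
\[
\pUS \colon \cfu(\GL_{n}) \longrightarrow \Sym_{n},
\qquad
\pUS(f) = \sum_{\lambda \in \PPP_{n}} f(J_{\lambda}) \widetilde{P}_{\lambda},
\]
is a linear isomorphism.
This is the identification used in~\cite{Gag}.

\section{The chromatic quasisymmetric function as an average}
\label{sec:CQS}

This section proves the main theorem.

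\begin{thm}[{Gagnon~\cite[Theorem~3.1]{Gag}}]
\label{thm:main}
Let $n \ge 0$ and $\gamma \in \IG_{n}$.
Then $X_{\gamma}(\xx; q) \in \Sym_{n}$, and
\[
\ind^{\GL_{n}}_{\UT_{\gamma}}(\one) = (q-1)^{n} \, \pUS^{-1}\big( X_{\gamma}(\xx; q) \big).
\]
\end{thm}

Both sides are $1$ when $n = 0$, so assume $n \ge 1$.
Write $\xi_{\gamma} = \ind^{\GL_{n}}_{\UT_{\gamma}}(\one)$, which lies in $\cfu(\GL_{n})$ by~\eqref{eq:induced}.
Every monomial of degree $n$ is $x_{c} = x_{c_{1}} \cdots x_{c_{n}}$ for a unique weakly \emph{decreasing} sequence $c = (c_{1} \ge \cdots \ge c_{n})$ of positive integers.
For each such $c$, let
\[
R_{c} = \{ u \in \UT_{n} \mid \text{$u_{i, i+1} \neq 0$ whenever $c_{i} = c_{i+1}$} \},
\]
and define a linear map
\[
\av \colon \cfu(\GL_{n}) \longrightarrow \CC[[\xx]],
\qquad
\av(f) = \sum_{c} \bigg( \frac{1}{|R_{c}|} \sum_{u \in R_{c}} f(u) \bigg) x_{c}.
\]
The theorem follows from the two equalities
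\[
\pUS(\xi_{\gamma}) = \av(\xi_{\gamma}) = (q-1)^{n} X_{\gamma}(\xx; q).
\]
Section~\ref{sec:average} proves the one on the right, and Section~\ref{sec:identify} deduces the one on the left.

\subsection{Averaging over Bruhat cells}
\label{sec:average}

\begin{prop}
\label{prop:average}
For $\gamma \in \IG_{n}$, we have $\av(\xi_{\gamma}) = (q-1)^{n} X_{\gamma}(\xx; q)$.
\end{prop}

\begin{proof}
Fix $c$, and let $u$ be a uniformly random element of $R_{c}$.
By~\eqref{eq:induced}, the coefficient of $x_{c}$ in $\av(\xi_{\gamma})$ is
\[
\frac{1}{|\UT_{\gamma}|} \sum_{g \in \GL_{n}} \Pr\big( g u g^{-1} \in \UT_{\gamma} \big).
\]
Conjugation by $b \in B_{n}$ preserves $\UT_{\gamma}$.
It also preserves $R_{c}$, since it multiplies $u_{i, i+1}$ by $b_{i, i}/b_{i+1, i+1}$.
The probability therefore depends only on the double coset $B_{n} g B_{n}$, and by~\eqref{eq:bruhat} the coefficient equals
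\begin{equation}
\label{eq:cells}
(q-1)^{n} \sum_{w \in \mathfrak{S}_{n}} q^{|E(\gamma)| + \inv(w)} \Pr\big( w u w^{-1} \in \UT_{\gamma} \big).
\end{equation}

The matrix $w u w^{-1}$ has the entry $u_{i, j}$ in position $(w(i), w(j))$, so it lies in $\UT_{\gamma}$ exactly when $u$ vanishes at every position in
\[
Z_{w} = \{ (i, j) \mid \text{$i < j$ and $w(i) \not\prec w(j)$} \}.
\]
By the definition of $R_{c}$, this is impossible unless
\begin{equation}
\label{eq:chain}
w(i) \prec w(i+1) \qquad\text{whenever $c_{i} = c_{i+1}$}.
\end{equation}
If~\eqref{eq:chain} holds, then the entries of $u$ indexed by $Z_{w}$ are independent and uniform on $\FF_{q}$, so the probability is $q^{-|Z_{w}|}$.

Given a coloring $\kappa$ with $x_{\kappa} = x_{c}$, list the vertices as $w(1), \ldots, w(n)$ in decreasing order of color, with vertices of equal color in increasing order.
This is a bijection onto the permutations with $w(i) < w(i+1)$ whenever $c_{i} = c_{i+1}$, and its inverse is given by $\kappa(w(i)) = c_{i}$.
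Since $\prec$ is transitive, $\kappa$ is proper if and only if $w$ satisfies~\eqref{eq:chain}.

Suppose that $\kappa$ is proper.
A pair $i < j$ lies in $Z_{w}$ when either $w(i) > w(j)$, or $w(i) < w(j)$ and these two vertices are adjacent.
Pairs of the second kind correspond to the edges whose smaller endpoint is listed first, that is, whose smaller endpoint has the larger color.
These are the edges that are not ascents, so
\[
|Z_{w}| = \inv(w) + |E(\gamma)| - \asc_{\gamma}(\kappa).
\]
Thus~\eqref{eq:cells} is the sum of $(q-1)^{n} q^{\asc_{\gamma}(\kappa)}$ over the proper colorings with $x_{\kappa} = x_{c}$.
\end{proof}

For example, let $\gamma$ be the path with edges $\{1, 2\}$ and $\{2, 3\}$, and let $c = (2, 2, 1)$.
The only relation is $1 \prec 3$, so only $w = 132$ satisfies~\eqref{eq:chain}.
Here
\[
u = \begin{bmatrix} 1 & u_{1,2} & u_{1,3} \\ 0 & 1 & u_{2,3} \\ 0 & 0 & 1 \end{bmatrix}
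\qquad\text{and}\qquad
w u w^{-1} = \begin{bmatrix} 1 & u_{1,3} & u_{1,2} \\ 0 & 1 & 0 \\ 0 & u_{2,3} & 1 \end{bmatrix},
\]
and the second matrix lies in $\UT_{\gamma}$ with probability $q^{-2}$.
So~\eqref{eq:cells} equals $(q-1)^{3} q$, in agreement with the single ascent of the coloring $(\kappa(1), \kappa(2), \kappa(3)) = (2, 1, 2)$.

\subsection{Identifying the averaging map}
\label{sec:identify}

It remains to compare two linear maps, which can be done on any convenient basis.

\begin{prop}
\label{prop:identify}
The maps $\av$ and $\pUS$ are equal.
\end{prop}

\begin{proof}
Let $\mu = (\mu_{1}, \ldots, \mu_{\ell}) \in \PPP_{n}$.
A \emph{flag of type $\mu$} is a chain of subspaces $0 = V_{0} \subseteq \cdots \subseteq V_{\ell} = \FF_{q}^{n}$ with $\dim V_{r}/V_{r-1} = \mu_{r}$.
For $u \in \GL_{n}$, let $\phi_{\mu}(u)$ count those with $(u - 1) V_{r} \subseteq V_{r-1}$ for all $r$, so that $\phi_{\mu} \in \cfu(\GL_{n})$.
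Choosing $V_{1}$ first gives
\[
\phi_{\mu}(J_{\lambda}) = \sum_{\nu \in \PPP_{n - \mu_{1}}} g^{\lambda}_{\nu, \mu_{1}} \, \phi_{(\mu_{2}, \ldots, \mu_{\ell})}(J_{\nu}),
\]
so Proposition~\ref{prop:HL}~(ii) and induction on $\ell$ show that
\begin{equation}
\label{eq:flags}
\pUS(\phi_{\mu}) = \prod_{r = 1}^{\ell} q^{-\binom{\mu_{r}}{2}} e_{\mu_{r}}.
\end{equation}
As $\pUS$ is an isomorphism, the functions $\phi_{\mu}$ are a basis of $\cfu(\GL_{n})$.

Now let $\gamma \in \IG_{n}$ be the disjoint union of complete graphs on consecutive intervals of sizes $\mu_{1}, \ldots, \mu_{\ell}$, and let $V_{\bullet}$ be the flag with $V_{r} = \spn\{v_{i} \mid i \le \mu_{1} + \cdots + \mu_{r}\}$.
Then $g u g^{-1} \in \UT_{\gamma}$ if and only if the flag $g^{-1} V_{\bullet}$ is counted by $\phi_{\mu}(u)$.
The group $\GL_{n}$ is transitive on flags of type $\mu$, and the stabilizer of $V_{\bullet}$ is the block upper triangular group, of order $|\UT_{\gamma}| \prod_{r} |\GL_{\mu_{r}}|$.
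Hence $\xi_{\gamma} = \big( \prod_{r} |\GL_{\mu_{r}}| \big) \phi_{\mu}$ by~\eqref{eq:induced}, and~\eqref{eq:flags} gives
\[
\pUS(\xi_{\gamma}) = (q-1)^{n} \prod_{r = 1}^{\ell} [\mu_{r}]_{q}! \, e_{\mu_{r}} = (q-1)^{n} X_{\gamma}(\xx; q).
\]
The last equality holds because the components of $\gamma$ are colored independently, and a proper coloring of a complete graph is an ordering of a set of distinct colors, whose ascents are its inversions for the reversed order on colors.
By Proposition~\ref{prop:average}, the right side is $\av(\xi_{\gamma})$.
So $\av$ and $\pUS$ agree on a nonzero multiple of each $\phi_{\mu}$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{rems}
\label{rems:end}
\begin{enumerate}[label=(R\arabic*)]
\item Neither the symmetry of $X_{\gamma}(\xx; t)$ nor its palindromicity in $t$ was assumed.
As in~\cite{Gag}, symmetry is a consequence, since it holds at infinitely many values $t = q$.

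\item Proposition~\ref{prop:identify} says that the coefficient of $x_{c}$ in $\widetilde{P}_{\lambda}$ is the probability that a random element of $R_{c}$ has Jordan type $\lambda$.
For $R_{c} = \UT_{n}$, compare Fulman~\cite[Theorem~1]{Ful}.
The general statement is implicit in~\cite[Section~10]{Zel}, because averaging over $R_{c}$ amounts to parabolic restriction followed by evaluation at a regular unipotent element of the Levi subgroup.
This motivated the definition of $\av$, but it plays no part in the proof.

\item Equation~\eqref{eq:flags} is known.
It is recorded in~\cite{MRS}, and equivalent counts are proved by other methods in~\cite{KT, BMRS}.
\end{enumerate}
\end{rems}

\section{The vertical strip LLT polynomial as an average}
\label{sec:LLT}

This section proves the second realization theorem of~\cite{Gag}.
It concerns a class function $\psi^{\sigma}$ of $\UT_{n}$ and an LLT polynomial $G_{\sigma}(\xx; t)$, both defined in Section~\ref{sec:paths}, and a map $\pUC$ defined in Section~\ref{sec:flags}.

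\begin{thm}[{Gagnon~\cite[Theorem~5.1]{Gag}}]
\label{thm:LLT}
For every tall Schr\"{o}der path $\sigma$ of size $n$,
\[
\pUC\big( \ind^{\GL_{n}}_{\UT_{n}}(\psi^{\sigma}) \big) = (q-1)^{|\diag(\sigma)|} \, \omega G_{\sigma}(\xx; q).
\]
\end{thm}

The proof writes $\psi^{\sigma}$ as a product of functions of distinct matrix entries, and then averages this product over subgroups in which the entries are independent.

\subsection{Factoring the functions $\psi^{\sigma}$}
\label{sec:paths}

A \emph{tall Schr\"{o}der path} $\sigma$ of size $n$ crosses an $n \times n$ grid from its northwest corner to its southeast corner by east, south, and southeast steps.
It stays weakly above the main diagonal and takes no step along it.
For $i < j$, label the square in row $i$ and column $j$ by $\{i, j\}$.
Let $\area(\sigma)$ be the set of labels of squares entirely below $\sigma$, and $\diag(\sigma)$ the set of labels of squares that $\sigma$ cuts diagonally.
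The \emph{vertical strip LLT polynomial} is
\[
G_{\sigma}(\xx; t) = \sum_{\kappa} t^{\asc_{([n], \area(\sigma))}(\kappa)} x_{\kappa},
\]
summed over all colorings with $\kappa(i) < \kappa(j)$ whenever $i < j$ and $\{i, j\} \in \diag(\sigma)$.

Each southeast step can be rerouted around either side of its square, so for every $T \subseteq \diag(\sigma)$ the graph $\gamma_{T} = ([n], \area(\sigma) \cup T)$ is an indifference graph.
Following~\cite{Gag}, set
\[
\psi^{\sigma} = \sum_{T \subseteq \diag(\sigma)} (-1)^{|\diag(\sigma)| - |T|} \ind^{\UT_{n}}_{\UT_{\gamma_{T}}}(\one).
\]
For $i < j$ and $u \in \UT_{n}$, let $z_{\{i, j\}}(u)$ be $q$ if $u_{i, j} = 0$ and $0$ otherwise.
Since $\UT_{\gamma}$ is normal of index $q^{|E(\gamma)|}$ in $\UT_{n}$, we have $\ind^{\UT_{n}}_{\UT_{\gamma}}(\one) = \prod_{a \in E(\gamma)} z_{a}$ for all $\gamma \in \IG_{n}$.
Therefore
\begin{equation}
\label{eq:product}
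\psi^{\sigma} = \prod_{a \in \area(\sigma)} z_{a} \prod_{d \in \diag(\sigma)} (z_{d} - 1).
\end{equation}

\subsection{Averaging over flag stabilizers}
\label{sec:flags}

For a sequence $\alpha = (\alpha_{1}, \ldots, \alpha_{k})$ of nonnegative integers with sum $n$, let $\pi_{\alpha}$ be the permutation character of $\GL_{n}$ on the set $\mathcal{F}_{\alpha}$ of descending flags
\[
\FF_{q}^{n} = F_{1} \supseteq \cdots \supseteq F_{k+1} = 0
\qquad\text{with}\qquad
\dim F_{r}/F_{r+1} = \alpha_{r}.
\]
The \emph{unipotent characters} $\chi^{\lambda}$, $\lambda \in \PPP_{n}$, are the irreducible constituents of $\ind_{B_{n}}^{\GL_{n}}(\one)$.
By a theorem of Steinberg~\cite{Ste} (see also~\cite[IV]{Mac}), they satisfy
\begin{equation}
\label{eq:young}
\pi_{\alpha} = \sum_{\lambda \in \PPP_{n}} K_{\lambda, \alpha} \, \chi^{\lambda'},
\end{equation}
where $K_{\lambda, \alpha}$ is the coefficient of $x^{\alpha} = x_{1}^{\alpha_{1}} \cdots x_{k}^{\alpha_{k}}$ in the Schur function $s_{\lambda}$ and $\lambda'$ is the transpose of $\lambda$.
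This is the labeling of~\cite{Gag, Mac}, in which $\chi^{(1^{n})}$ is trivial.
For a class function $f$ of $\GL_{n}$, define
\[
\pUC(f) = \sum_{\lambda \in \PPP_{n}} \langle f, \chi^{\lambda} \rangle s_{\lambda},
\]
and let $\omega$ be the linear involution $s_{\lambda} \mapsto s_{\lambda'}$.
By~\eqref{eq:young}, the coefficient of $x^{\alpha}$ in $\omega \pUC(f)$ is $\langle f, \pi_{\alpha} \rangle$.

\begin{proof}[Proof of Theorem~\ref{thm:LLT}]
Fix $\alpha$.
Each coloring $\kappa$ with $x_{\kappa} = x^{\alpha}$ gives a \emph{coordinate flag} in $\mathcal{F}_{\alpha}$, namely $F_{r} = \spn\{v_{i} \mid \kappa(i) \ge r\}$.
Its stabilizer in $\UT_{n}$ is
\[
H_{\kappa} = \{ u \in \UT_{n} \mid \text{$u_{i, j} = 0$ whenever $i < j$ and $\kappa(i) < \kappa(j)$} \}.
\]
The flag of the weakly decreasing coloring is fixed by $B_{n}$, and $B_{n} w B_{n} = \UT_{n} w B_{n}$, so by~\eqref{eq:bruhat} every $\UT_{n}$-orbit in $\mathcal{F}_{\alpha}$ contains a coordinate flag.
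It contains only one, because the numbers $\dim (F_{r} \cap \spn\{v_{1}, \ldots, v_{i}\})$ are constant on orbits and determine $\kappa$.
Thus $\pi_{\alpha}$ restricts to $\sum_{\kappa} \ind_{H_{\kappa}}^{\UT_{n}}(\one)$, and two applications of Frobenius reciprocity give
\[
\big\langle \ind^{\GL_{n}}_{\UT_{n}}(\psi^{\sigma}), \pi_{\alpha} \big\rangle
= \sum_{\kappa \,:\, x_{\kappa} = x^{\alpha}} \frac{1}{|H_{\kappa}|} \sum_{u \in H_{\kappa}} \psi^{\sigma}(u).
\]

The entries of a uniformly random element of $H_{\kappa}$ are independent.
For $i < j$, the mean of $z_{\{i, j\}}$ is $q$ if $\kappa(i) < \kappa(j)$, and $1$ otherwise.
By~\eqref{eq:product}, the mean of $\psi^{\sigma}$ is therefore zero unless $\kappa(i) < \kappa(j)$ for all $i < j$ with $\{i, j\} \in \diag(\sigma)$, in which case it is
\[
(q-1)^{|\diag(\sigma)|} \, q^{\asc_{([n], \area(\sigma))}(\kappa)}.
\]
Hence $\omega \pUC\big(\ind^{\GL_{n}}_{\UT_{n}}(\psi^{\sigma})\big)$ and $(q-1)^{|\diag(\sigma)|} G_{\sigma}(\xx; q)$ have the same coefficient of every monomial $x^{\alpha}$.
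In particular $G_{\sigma}(\xx; q)$ is symmetric, and applying $\omega$ finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN}
A.~Abreu and A.~Nigro.
Chromatic symmetric functions from the modular law.
\emph{J. Combin. Theory Ser. A} 180 (2021), 105407.

\bibitem{ANR}
A.~Abreu, A.~Nigro, and S.~Ram.
Counting points on Hessenberg varieties over finite fields.
\emph{Algebr. Comb.} 9 (2026), 1449--1461.

\bibitem{ABS}
M.~Aguiar, N.~Bergeron, and F.~Sottile.
Combinatorial Hopf algebras and generalized Dehn--Sommerville relations.
\emph{Compos. Math.} 142 (2006), 1--30.

\bibitem{AS}
P.~Alexandersson and R.~Sulzgruber.
A combinatorial expansion of vertical-strip LLT polynomials in the basis of elementary symmetric functions.
\emph{Adv. Math.} 400 (2022), 108256.

\bibitem{BMRS}
M.~Bardestani, K.~Mallahi-Karai, S.~Ram, and H.~Salmasian.
Counting $\FF_{q}$-points of orbital varieties in ad-nilpotent ideals of type $A_{n}$.
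arXiv:2503.15440.

\bibitem{BC}
P.~Brosnan and T.~Y.~Chow.
Unit interval orders and the dot action on the cohomology of regular semisimple Hessenberg varieties.
\emph{Adv. Math.} 329 (2018), 955--1001.

\bibitem{CM}
E.~Carlsson and A.~Mellit.
A proof of the shuffle conjecture.
\emph{J. Amer. Math. Soc.} 31 (2018), 661--697.

\bibitem{Car}
R.~W.~Carter.
\emph{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}.
Wiley, 1985.

\bibitem{Ful}
J.~Fulman.
The eigenvalue spacing of a random unipotent matrix in its action on lines.
arXiv:math/9905149.

\bibitem{GagHopf}
L.~Gagnon.
A $\GL(\FF_{q})$-compatible Hopf algebra of unitriangular class functions.
arXiv:2211.05960.

\bibitem{Gag}
L.~Gagnon.
A unipotent realization of the chromatic quasisymmetric function.
\emph{Algebra Number Theory} 18 (2024), no.~9. arXiv:2211.06981.

\bibitem{GP}
M.~Guay-Paquet.
A second proof of the Shareshian--Wachs conjecture, by way of a new Hopf algebra.
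arXiv:1601.05498.

\bibitem{JiPrecup}
C.~Ji and M.~Precup.
Hessenberg varieties associated to ad-nilpotent ideals.
\emph{Comm. Algebra} 50 (2022).

\bibitem{KT}
S.~N.~Karp and H.~Thomas.
$q$-Whittaker functions, finite fields, and Jordan forms.
arXiv:2207.12590.

\bibitem{Mac}
I.~G.~Macdonald.
\emph{Symmetric Functions and Hall Polynomials}. 2nd ed.
Oxford University Press, 1995.

\bibitem{MRS}
K.~Mallahi-Karai, S.~Ram, and H.~Salmasian.
Counting matrices of prescribed Jordan type in incidence algebras.
arXiv:2611.21451.

\bibitem{PrecupSommers}
M.~Precup and E.~Sommers.
Perverse sheaves, nilpotent Hessenberg varieties, and the modular law.
arXiv:2201.13346.

\bibitem{ShWa}
J.~Shareshian and M.~L.~Wachs.
Chromatic quasisymmetric functions.
\emph{Adv. Math.} 295 (2016), 497--551.

\bibitem{Sta}
R.~P.~Stanley.
A symmetric function generalization of the chromatic polynomial of a graph.
\emph{Adv. Math.} 111 (1995), 166--194.

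\bibitem{Ste}
R.~Steinberg.
A geometric approach to the representations of the full linear group over a Galois field.
\emph{Trans. Amer. Math. Soc.} 71 (1951), 274--282.

\bibitem{Tym}
J.~S.~Tymoczko.
Linear conditions imposed on flag varieties.
\emph{Amer. J. Math.} 128 (2006), 1587--1604.

\bibitem{Zel}
A.~V.~Zelevinsky.
\emph{Representations of Finite Classical Groups: A Hopf Algebra Approach}.
Lecture Notes in Mathematics 869. Springer, 1981.

\end{thebibliography}

\end{document}
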